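\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem{defi}[equation]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\al}{\alpha}

\begin{document}

\title{A Tate--Voloch form of the Dynamical Andr\'e--Oort theorem for $z^d+c$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Postcritically finite maps, unlikely intersections, Tate--Voloch conjecture}

\begin{abstract}
Let $d\ge2$ and let $p$ be a prime dividing $d$. We prove that a tuple of postcritically finite parameters of $z^d+c$ cannot be $p$-adically close to an analytic subvariety of the closed unit polydisk over $\C_p$ unless it lies on one of finitely many special subvarieties contained in it. In particular, a non-constant power series which converges on the closed unit disk, and takes infinitely many such parameters arbitrarily close to such parameters, is a rotation by a $(d-1)$-st root of unity.
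\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge2$ and write $f_c(z)=z^d+c$. The parameter $c$ is \emph{postcritically finite (PCF)} if $0$ has finite orbit under $f_c$. As a case of the Dynamical Andr\'e--Oort Conjecture of Baker and DeMarco \cite{BD}, Ghioca, Krieger and Nguyen \cite{GKN} showed that a non-constant $h\in\C[t]$ which maps infinitely many PCF parameters to PCF parameters has the form $\omega t$ with $\omega^{d-1}=1$. We show that $h$ need not be algebraic, and that its values need only be close to PCF parameters at a single place dividing $d$. We write $\C_p\langle t_1,\dots,t_n\rangle$ for the ring of power series converging on the closed unit polydisk, and normalize $|p|=p^{-1}$. Every PCF parameter satisfies $|c|\le1$.

\begin{thm}\label{main}
Let $d\ge2$, let $p$ be a prime dividing $d$, and let $h\in\C_p\langle t\rangle$ be non-constant. Suppose that for each $\varepsilon>0$ there are infinitely many pairs $(a,b)$ of PCF parameters with $|b-h(a)|<\varepsilon$. Then $h(t)=\omega t$ with $\omega^{d-1}=1$.
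\end{thm}

Choosing a field isomorphism $\C\cong\C_p$, one recovers the theorem of \cite{GKN}. We obtain Theorem~\ref{main} from a statement in every dimension. A \emph{PCF point} is a point whose coordinates are all PCF. A \emph{special hyperplane} is given by $t_i=c$ with $c$ PCF, or by $t_i=\omega t_j$ with $i\ne j$ and $\omega^{d-1}=1$. A \emph{special subvariety} is a nonempty intersection of the polydisk with a (possibly empty) family of special hyperplanes.

\begin{thm}\label{TV}
Let $d\ge2$, let $p$ be a prime dividing $d$, and let $F_1,\dots,F_m\in\C_p\langle t_1,\dots,t_n\rangle$. There are $\varepsilon>0$ and finitely many special subvarieties, on which all the $F_i$ vanish, such that every PCF point $c$ outside them satisfies $\max_i|F_i(c)|\ge\varepsilon$.
\end{thm}

PCF points lying exactly on algebraic varieties are now well understood. The result of \cite{GKN} was extended to all plane curves in \cite{GKNY}, and by DeMarco and Mavraki \cite{DM} to all dimensions for $d=2$. The Baker--DeMarco conjecture was proved for curves of polynomials by Favre and Gauthier \cite{FG}, and for curves of rational maps by Ji and Xie \cite{JX1}. Ji and Xie \cite{JX2} have recently proved it in full, together with its Bogomolov form. These proofs rest on equidistribution of Galois orbits. That method needs an algebraic variety, and it does not control how close one conjugate may come to that variety. Theorem~\ref{TV} removes both limitations for the family $f_c$, by a purely local argument.

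Tate and Voloch \cite{TV} proved that torsion points of a torus cannot be $p$-adically close to a subvariety without lying on it; see Scanlon \cite{Sc} for semiabelian varieties. Habegger \cite{Ha} and Qiu \cite{Qiu} proved analogues for CM points with ordinary reduction. For CM points a hypothesis of this kind is necessary \cite{Ha}, whereas Theorem~\ref{TV} applies to all PCF points. Xie \cite{Xie} treats periodic points of a single lift of Frobenius. In parameter space, the closest earlier result that we know is due to Benedetto and Ih \cite{BI}: each $p$-adic disk of radius less than $1$ contains finitely many PCF parameters.

Our proof uses the inseparability of $f_c$ modulo $p$. Every backward orbit of $f_c$ extends analytically over the residue disk of $c$; we call the extension a \emph{leaf}. A PCF parameter is a simple solution of an equation involving at most two backward orbits (Section~\ref{local}). If PCF points approach a hypersurface, we pass to a limit and deform its leaves while staying on the hypersurface (Section~\ref{limit}). This produces linear relations among the derivatives of the iterates along the leaves, which we rule out in characteristic $p$ (Section~\ref{relations}). The use of Scholze's tilting to study backward orbits comes from \cite{Xie}. Proving transversality by reduction modulo $p$ goes back to Gleason (see \cite{Ep}), and valuations of critical orbits like those in Section~\ref{local} are computed in \cite{BG}.

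The complex analogue of Theorem~\ref{main} fails whenever $h$ maps some boundary point of the multibrot set to a boundary point, since PCF parameters accumulate at every such point. Our $\varepsilon$ is not effective, and our method leaves the following open.

\begin{question}
Does Theorem~\ref{TV} hold for primes $p\nmid d$?
\end{question}

\section{Proof of Theorems~\ref{main} and \ref{TV}}

A sequence of PCF points is \emph{strict} if each special hyperplane contains only finitely many of its terms. Both theorems follow from the next result, proved in Section~\ref{limit}.

\begin{thm}\label{strict}
Let $p\mid d$. If $F\in\C_p\langle t_1,\dots,t_n\rangle$ tends to $0$ along a strict sequence of PCF points, then $F=0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{TV}]
Nonempty intersections of special subvarieties are special, so it suffices to treat one series $F$. The cases $n=0$ and $F=0$ are trivial. Otherwise there are $\varepsilon>0$ and finitely many special hyperplanes containing all PCF points with $|F|<\varepsilon$. Indeed, there are only countably many special hyperplanes, so if this failed we could build a strict sequence along which $F\to0$. Omitting a coordinate identifies each of these hyperplanes with the polydisk of dimension $n-1$, compatibly with PCF points and special subvarieties. We conclude by induction on $n$.
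\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{TV} to $t_2-h(t_1)$. The graph of $h$ must contain a special curve. This curve is neither vertical nor horizontal, so it is $t_2=\omega t_1$.
\end{proof}

\section{PCF parameters are uniformly separated}\label{local}

From now on $d=Qd_0$, where $Q>1$ is a power of $p$ and $p\nmid d_0$. We put $k=\overline{\F}_p$, and write a bar for reduction and $[\,\cdot\,]\colon k\to W(k)$ for the Teichm\"uller map.

Let $K$ be a complete non-archimedean field of residue characteristic $p$, and let $x\in\cO_K$. We view $\cO_K[[u]]$, with $u=t-x$, as a ring of functions of $t$ on the disk $|t-x|<1$. Neither this ring nor its Gauss norm $\|\cdot\|$ depends on the center $x$. The symbol $O(a)$ denotes a multiple of $a$. For $a,b\in\cO_K$ we have
\begin{equation}\label{contract}
|f_t(a)-f_t(b)|\le\max(p^{-1},|a-b|)\,|a-b|.
\end{equation}

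\begin{defi}
A \textbf{leaf} is a sequence $Y=(Y_j)_{j\ge0}$ in $\cO_K[[u]]$ with $Y_j=Y_{j+1}^d+t$. Two leaves are \textbf{equivalent} if they live on the same disk and agree after a shift of indices.
\end{defi}

Note that $Y_j'=1+dY_{j+1}^{d-1}Y_{j+1}'\equiv1\pmod p$.

\begin{lemma}\label{leaves}
If $a_j\in\cO_K$ and $|a_j-f_x(a_{j+1})|\le r<1$ for all $j\ge0$, then $Y_j=\lim_i f_t^i(a_{j+i})$ is a leaf with $|Y_j(x)-a_j|\le r$. Two leaves $Y,\tilde Y$ with $\sup_j|Y_j(x)-\tilde Y_j(x)|<1$ are equal.
\end{lemma}

\begin{proof}
Apply \eqref{contract} on each closed subdisk.
\end{proof}

Thus every backward orbit of $f_x$ lies on a unique leaf. Also, by \eqref{contract}, periodic points with the same reduction are equal.

Let $c\in\C_p$ be PCF. If $0$ is periodic, put $m=0$, $\zeta=1$ and $w_0=0$. Otherwise let $m\ge1$ be maximal such that $f_c^m(0)$ is not periodic; then $f_c^m(0)=\zeta w_0$ with $w_0\neq0$ periodic and $\zeta^d=1\ne\zeta$. Let $(w_j)$ be the periodic backward orbit of $w_0$, and $(W_j)$ its leaf. Lemma~\ref{leaves} shows that $W_j\in W(k)[[u]]$, where $u=t-[\bar c]$. For $j\le m$ put $Z_j=f_t^{m-j}(0)$ and $z_j=Z_j(c)$. Then $c$ is a zero of
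$$G=Z_0-\zeta W_0.$$
The \emph{level} $\ell$ of $c$ is the least $j\ge0$ such that $j=m$ or $\bar z_j\ne\bar w_j$.

\begin{prop}\label{pcf}
\begin{enumerate}
\item[(a)] If $m\ge1$, then all $w_j$, and all $z_j$ with $j<m$, have absolute value at least $p^{-1}$. Hence $|z_0-w_0|\ge p^{-2}$. If $\ell\ge1$, then $\bar\zeta=1$.
\item[(b)] $|G'(c)|\ge p^{-2}$.
\item[(c)] Distinct PCF parameters are at distance at least $p^{-2}$.
\item[(d)] $\bar G\ne0$. For parameters of bounded level, $|c-[\bar c]|$ is bounded away from $1$, and each residue disk contains only finitely many of them.
\item[(e)] $|c-[\bar c]|\to1$ and $|w_0|\to1$ as $\ell\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Recall that $|\zeta-1|\ge p^{-1}$. The claims are clear if all these points are units. Otherwise $0$ is periodic for $f_{\bar c}$. Then all $\bar z_j$ are periodic, so $\bar z_j=\bar w_j$ for $j\le m$. Each $w_j$ is a unit or equals $w_m$, and $0<|w_m|<1$. For $j<m$ we have $|z_j-w_j|\le|z_{m-1}-w_{m-1}|=|w_m|^d$, so $|z_j|=|w_j|$. Taking $j=0$ gives $|\zeta-1||w_m|\le|w_m|^d$, and the claims follow.

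(b) For $m=0$, $G'(c)$ is a unit. For $m\ge1$,
$$G'=1-\zeta+d\,(Z_1^{d-1}Z_1'-\zeta W_1^{d-1}W_1').$$
So $|G'(c)|=|1-\zeta|$ unless $Q=2$, $\zeta=-1$ and $\bar z_1\ne\bar w_1$. In that case $m\ge2$ and all $w_j$ are units. The series $\bar G=(\bar Z_1^{d_0}-\bar W_1^{d_0})^2$ has order $2$, and the constant term of $G=Z_1^d-W_1^d+2W_0$ has absolute value $1/2$. Thus $G$ is a unit times a quadratic Eisenstein polynomial over $W(k)$, and $|G'(c)|\ge2^{-3/2}$.

(c) Let $c'$ be PCF with $|c-c'|<p^{-2}$, where we may assume $m(c')\le m(c)$. The images of $Z_0(c')$ and $W_0(c')$ under $f_{c'}$ are periodic with the same reduction, so they are equal. Hence $Z_0(c')=\zeta'W_0(c')$ with $\zeta'^d=1$. If $m=0$ this says $G(c')=0$. If $m\ge1$, then $G(c')=(\zeta'-\zeta)W_0(c')$ has absolute value less than $p^{-2}$, so it vanishes by (a). But $|G(c')|=|G'(c)||c'-c|$ by (b). So $c'=c$.

(d) If $\ell=0$, then $\bar G'$ is a nonzero constant. If $\ell\ge1$, then $\bar G=\bar Z_0-\bar W_0$. For $1\le j\le\ell$ we have
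$$\bar Z_{j-1}-\bar W_{j-1}=\prod_{\xi^{d_0}=1}(\bar Z_j-\xi\bar W_j)^Q,$$
and $\bar Z_j-\xi\bar W_j$ has order at most $1$ unless $\xi=1$ and $j<\ell$. So $\bar G$ has order at most $d^\ell$. Since $G$ has coefficients in $W(k)[\zeta]$, this bounds the number of its zeros and keeps their $|u|$ away from $1$. Finally, $G$ is determined by $\bar c$, $m$ and $\zeta$, and $m-\ell$ is at most the preperiod of $0$ under $f_{\bar c}$.

(e) Put $r=\max(p^{-1},|c-[\bar c]|)$. Then $|z_{\ell-1}-w_{\ell-1}|\le r$, so $p^{-2}\le|z_0-w_0|\le r^\ell$ by \eqref{contract}. The claim about $w_0$ follows because $\bar W_0$ has order at most $1$.
\end{proof}

\section{Unlikely linear relations among backward orbits}\label{relations}

In this section $K$ is complete and algebraically closed of characteristic $p$, with residue field $\kappa$. Let $Y$ be a leaf over $K$ whose terms are all units, and put $y_j=Y_j(x)$. Given an integer $e\ge1$ and a Laurent monomial $\mu$ in a fixed number of variables, we put, for large $j$,
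\begin{equation}\label{defV}
\Pi_j=\prod_{i>j}(Y_i/y_i)^{(d-Q)Q^{i-j-1}},\qquad
M_j=\mu(Y_j,Y_{j-1},\dots)\prod_{i=1}^jY_i^{d-1},\qquad V_j=\Pi_j^eM_j.
\end{equation}
The series $\Pi_j$, which makes sense for all $j\ge0$, describes the difference between neighboring leaves.

\begin{lemma}\label{nearby}
Let $Y+E$ be another leaf, with $|E_j(x)|<1$ for all $j$. Then for $i\le j$,
\begin{equation}\label{Eij}
E_i=E_j^{Q^{j-i}}\prod_{h=i+1}^j(d_0Y_h^{d-Q})^{Q^{h-i-1}}\cdot(1+O(E_i)).
\end{equation}
Moreover $E_i=E_i(x)\,\Pi_i\,(1+O(E_i(x)))$. In particular $\|E_j\|=|E_j(x)|=\|E_0\|^{1/Q^j}$, and $E=0$ if both leaves are periodic.
\end{lemma}

\begin{proof}
Iterating $E_{h-1}=d_0Y_h^{d-Q}E_h^Q(1+O(E_h))^Q$ gives \eqref{Eij}. The series $E_j^{Q^{j-i}}$ is constant modulo $u^{Q^{j-i}}$, and the other factors are units. Letting $j\to\infty$ gives the rest.
\end{proof}

A sequence $v_j$ in a finite free $\cO_K$-module is \emph{degenerate} if $\limsup|L(v_j)|<1$ for some $\cO_K$-linear form $L$ with nonzero reduction.

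\begin{prop}\label{indep}
Let $Y_\al$, for $\al$ in a finite nonempty set, be pairwise inequivalent non-periodic leaves whose terms are units. Suppose that their centers satisfy $\bar x_\al\notin k$, and that $\bar x_\al^{d-1}=\bar x_\beta^{d-1}$ only if $\bar x_\al=\bar x_\beta$. Define $V_{\al,j}$ by \eqref{defV}, with any $e_\al$ and $\mu_\al$, and let $N\ge1$.
\begin{enumerate}
\item[(a)] Let $\delta_{\al,j}\in\cO_K\setminus\{0\}$ satisfy $\delta_{\al,j-1}=d_0y_{\al,j}^{d-Q}\delta_{\al,j}^Q$. Then the sequence $(\delta_{\al,j}^{e_\al}V_{\al,j})_\al$ in $\prod_\al\cO_K[u]/(u^N)$ is not degenerate.
\item[(b)] If $d_0>1$, then the sequence $\bigotimes_\al V_{\al,j}$ in $\bigotimes_\al\cO_K[u]/(u^N)$ is not degenerate.
\end{enumerate}
\end{prop}

We first prove a lemma on function fields. Let $\cF/\kappa$ be finitely generated, let $\phi$ be a $\kappa$-endomorphism with $\phi(\cF)\subset\cF^p$, and let $q\ge1$. Then $\phi^m(\cF)\subset\cF^{p^m}$, and $\bigcap_m\cF^{p^m}=\kappa$. An \emph{orbit} in $\cF$ is a sequence $z_i=f_x^i(z_0)$ with $x\in\kappa\setminus k$, $z_0\in\cF\setminus\kappa$ and $\phi(z_i)=z_{i+q}$. Two orbits are \emph{related} if $x'=\omega x$ and $z'_{i'}=\omega z_i$ for some $i,i'$ and some $\omega$ with $\omega^{d-1}=1$.

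\begin{lemma}\label{cobound}
\begin{enumerate}
\item[(a)] If $\prod_{i<q}(z_i/z_i')^{d-1}=\phi(R)/R$ with $R\in\cF^*$, then the two orbits are related.
\item[(b)] Suppose that a finite nonempty family of orbits satisfies $\sum_\al\gamma_\al\sum_{i<q}1/z_{\al,i}=\phi(S)-S$, with $\gamma_\al\in\kappa^*$ and $S\in\cF$. Then it has at least two members, and if $d_0>1$, two of them are related.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a normal projective model of $\cF$. As $x\notin k$, the point $0$ has infinite orbit under $f_x$. So each prime divisor $\nu$ is a zero of at most one $z_i$, and every root of $f_x^i$ has multiplicity $Q^i$. Let $\rho$ be the largest power of $p$ with $z_0\in\cF^\rho$. All but finitely many fibers of $z_0^{1/\rho}$ are reduced, so for large $i$ every zero of $z_i$ has order $\rho Q^i$.

Put $\theta_i=z_i^d/z_{i+1}$. Its divisor is $d\operatorname{div}_0(z_i)-\operatorname{div}_0(z_{i+1})$, where $\operatorname{div}_0$ is the divisor of zeros. With $a=x^{1-d}$ we have $1-\theta_i=x/z_{i+1}$ and $1/\theta_{i+1}=1+a(1-\theta_i)^d$. Suppose for the moment that
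\begin{equation}\label{samezeros}
\operatorname{div}_0(z_i)=\operatorname{div}_0(z_i')\quad\text{for all }i\ge0.
\end{equation}
Then $\theta_i=c_i\theta_i'$ with $c_i=c_{i+q}\in\kappa^*$, and we get the polynomial identity
\begin{equation}\label{identity}
c_{i+1}\big(1+a(1-\theta)^d\big)=1+a'(1-\theta/c_i)^d.
\end{equation}
If all $c_i=1$, then $a=a'$ and $x/z_1=x'/z_1'$, so the orbits are related.

(a) Changing $R$, we have $\prod_{i<q}\theta_i/\theta_i'=\phi(R)/R$. The existence of such an $R$ is unaffected by shifting either orbit. The integer $\nu(\phi^mR)=\nu(R)+\sum_{i<mq}\nu(\theta_i/\theta_i')$ is eventually constant and divisible by $p^m$, so it is eventually $0$. For all but finitely many $\nu$ this gives
$$\sum_i\max(\nu(z_i),0)=\sum_i\max(\nu(z'_i),0).$$
Hence, for large $i$, each zero of $z_i$ is a zero of $z'_{i'}$ with $\rho Q^i=\rho'Q^{i'}$, and conversely. After shifting, \eqref{samezeros} holds. Then $\phi(R)/R\in\kappa$, so $R\in\bigcap\cF^{p^m}=\kappa$ and $c_0\cdots c_{q-1}=1$. The constant term of \eqref{identity} shows that all $c_i$ equal $c=(1+a')/(1+a)$, which is therefore a root of unity. The leading term gives $a'=c^{d+1}a$. So $c-1=(c^{d+1}-c)a$, and $c=1$ because $a\notin k$.

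(b) We have $\phi^mS=S+\sum_\al\gamma_\al\sum_{i<mq}1/z_{\al,i}$. Its pole order along $\nu$ is bounded and divisible by $p^m$, so it is eventually $0$. Fix one orbit $(z_i)$ in the family. For large $i$, each zero of $z_i$ must then be a zero, of the same order, of a term of another orbit. Some orbit $(z_i')$ occurs for infinitely many $i$. The functions $z_0$ and $z_0'$ are both constant on infinitely many prime divisors, so they are algebraically dependent.

Assume $d_0>1$. Let $\Gamma$ be the smooth projective curve with function field $\kappa(z_0,z_0')$, and $\varphi$ its self-map induced by $\phi$. Let $P\in\Gamma$ with $z_i(P)=0$. Its forward orbit is infinite, so for large $m$ the ramification indices of $z_0$ and $z_0'$ at $\varphi^m(P)$ are powers of $p$. From $z_0\circ\varphi^m=f_x^{mq}\circ z_0$ we see that $d_0$ divides the ramification index of $\varphi^m$ at $P$. The same identity for $z_0'$ then shows that $z'_{i'}(P)=0$ for some $i'$, with finitely many exceptional $P$. The converse holds by symmetry.

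Let $h$ be the Weil height for a function field over $k$ over which everything is defined. The values of $z_0$ and $z'_0$ at $\varphi^m(P)$ have heights $d^{mq-i-1}h(x)$ and $d^{mq-i'-1}h(x')$, which tend to infinity. By quasi-equivalence of heights on $\Gamma$, their ratio is $\deg z_0/\deg z_0'$. So $i'-i$ does not depend on $P$. Since $\rho Q^i=\rho'Q^{i'}$ for some such $P$, \eqref{samezeros} holds on $\Gamma$ after shifting. As polynomials in $\theta^Q$, the two sides of \eqref{identity} have the unique critical points $1$ and $c_i^Q$. Hence all $c_i=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{indep}]
Let $v_j$ be the sequence in question, and suppose it is degenerate. In case (b), choose any $\delta_{\al,j}$ as in (a). Fix $N'$ large compared with $N$ and put $P_j=(y_{\al,j+N'},\delta_{\al,j+N'})_\al$. Then $g(P_j)=P_{j-1}$, where
$$g\big((X_\al,D_\al)_\al\big)=\big(X_\al^d+x_\al,\ d_0X_\al^{d-Q}D_\al^Q\big)_\al.$$
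Let $I$ be the set of reductions of the polynomials $H$ over $\cO_K$ with $\limsup|H(P_j)|<1$. This condition depends only on $\bar H$. The set $I$ is a proper radical ideal, and $\bar H\circ\bar g\in I$ if and only if $\bar H\in I$. So $\bar g$ permutes the components of the zero locus of $I$, dominantly. Let $\cV$ be a component, $q$ its period, $\cF=\kappa(\cV)$ and $\phi=(\bar g^q)^*$. Then $\phi(\cF)\subset\cF^p$.

If $|H(P_j)|\to1$, then $\bar H$ is not a zero divisor modulo $I$, so it is nonzero on $\cV$. This applies to $D_\al$. It also applies to $f_{x_\al}^i(X_\al)-f_{x_\beta}^{i'}(X_\beta)$ when $\bar x_\al=\bar x_\beta$ and $(\al,i)\ne(\beta,i')$. Indeed, otherwise $|y_{\al,j-i}-y_{\beta,j-i'}|$ is bounded away from $1$ for infinitely many $j$, and hence for all $j$ by iterating forward. Lemma~\ref{leaves} then makes two leaves equivalent or one leaf periodic. Consequently the $X_\al$ are not fixed by $\phi$, and the $z_{\al,i}=f_{\bar x_\al}^{N'+i}(X_\al)$ form pairwise unrelated orbits in $\cF$.

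We have $Y_j\equiv f_t^h(y_{j+h})$ modulo $u^{Q^h}$. Modulo $u^N$, the series $Y_{\al,j-i}$ and the vectors $v_{j-mq}/\prod_{h=1}^jY_h^{d-1}$ are therefore the values at $P_j$ of rational functions independent of $j$. Here we divide by the product for $Y_\al$ in the $\al$-th factor. The denominators of these functions take unit values at the $P_j$. Let $A$ be the product, in case (a), or the tensor product, in case (b), of copies of $\cF[u]/(u^N)$. On $\cV$, the vectors reduce to units $\Psi_m\in A$ with $\Psi_{m+1}=b\,\phi(\Psi_m)$, where the $\al$-th factor of $b$ is
$$b_\al=\prod_{i<q}\big(z_{\al,i}+u+O(u^2)\big)^{1-d}.$$
By degeneracy, the determinant of any $\dim A$ of these vectors, with fixed values of $m$, has $\limsup$ less than $1$ in absolute value. So the $\Psi_m$ span a proper subspace $B$ of $A$. By dimension, $b\,\phi(B)$ spans $B$. Hence the annihilator $B^\perp$ is stable under $\lambda\mapsto b^{-1}\phi(\lambda)$.

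We now take a minimal relation, as is usual in difference algebra. Order the dual monomial basis by degree, and take $0\ne\lambda\in B^\perp$ with least leading term. Multiplication by $b$ is triangular, so $\phi(\lambda)$ is an $\cF$-multiple of $b\lambda$.

Suppose that $\lambda$ has degree $0$. Since it kills the unit $\Psi_0$, we are in case (a) and two of its components are nonzero. Their ratio $R$ satisfies $\phi(R)/R=b_\al(0)/b_\beta(0)$, against Lemma~\ref{cobound}(a).

Suppose that $\lambda$ has degree $D\ge1$. In case (a), project to one factor in which it has degree $D$. Dividing by a nonzero coefficient of degree $D$, we get $\phi(\lambda)=(b/b(0))\lambda$. The coefficients of degree $D$ are fixed by $\phi$, so they lie in $\kappa$. A suitable coefficient $S$ of degree $D-1$ then satisfies
$$\phi(S)-S=\sum_\al\gamma_\al\,b_\al'(0)/b_\al(0)=\sum_\al\gamma_\al\sum_{i<q}1/z_{\al,i},$$
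with $\gamma_\al\in\kappa$ not all zero. In case (a) the sum has a single index $\al$. In both cases this contradicts Lemma~\ref{cobound}(b).
\end{proof}

\section{A limit of PCF points satisfies no analytic relation}\label{limit}

Suppose that Theorem~\ref{strict} fails, and take a counterexample with $n$ minimal. Passing to a subsequence, we assume that in each coordinate $\zeta$ is constant, and that each of $m$ and the level is constant or tends to infinity. A coordinate is \emph{high} if its level tends to infinity.

We use tilting in the following form \cite[\S\S3, 5, 6]{Sch}, \cite[\S3]{KL}. A perfectoid field $K$ has a tilt $K^\flat$, which is complete and perfect of characteristic $p$. There is a continuous multiplicative map $\sharp\colon K^\flat\to K$ which preserves absolute values and induces $\cO_{K^\flat}/p^\flat\cong\cO_K/p$. Tilting is an equivalence between perfectoid algebras over $K$ and over $K^\flat$. It respects fields, algebraic closedness, completed tensor products, and Berkovich spectra with their residue fields. The tilt $\F$ of $\C_p$ is the completed algebraic closure of $k((T))$, where we may take $|T|=|\zeta_Q-1|$ for a primitive $Q$-th root of unity $\zeta_Q$. By Lemma~\ref{leaves}, leaves $Y$ over $K$ correspond bijectively to leaves $Y^\flat$ over $K^\flat$ with the same coefficients modulo $p$.

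\subsection{The limit and its leaves}
Fix a nonprincipal ultrafilter $\cU$. Let $\Omega$ be the field of bounded sequences in $\C_p$ modulo those tending to $0$ along $\cU$. It is complete and algebraically closed, with value group $\mathbb R_{>0}$. Its tilt $\Omega^\flat$ is obtained from $\F$ in the same way, and contains the ultrapower $k^\cU$ of $k$.

Our sequence defines $x=(x_1,\dots,x_n)\in\cO_\Omega^n$ with $F(x)=0$. By Proposition~\ref{pcf}(c)--(e), the $x_l^{d-1}$ are distinct, $\bar x_l\notin k$ for all $l$, and $\bar x_l\notin k^\cU$ for high $l$. Multiplying coordinates by $(d-1)$-st roots of unity, we arrange that $\bar x_l^{d-1}=\bar x_{l'}^{d-1}$ only if $\bar x_l=\bar x_{l'}$.

We may also assume that $\partial_lF(x)\ne0$ for all $l$. Indeed, by minimality of $n$, the series $F(x_1,\dots,t_l,\dots,x_n)$ is nonzero. So some $\partial_l^iF$ vanishes at $x$ while $\partial_l^{i+1}F$ does not. Replace $F$ by a generic linear combination of these $n$ series.

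The backward orbits $(w_j)$ pass to the limit and give leaves $W_l$ on the disk of $x_l$. Likewise we get a leaf $Z_l$ if $m\to\infty$; otherwise we put $Z_{l,0}=f_t^m(0)$. The series $G_l=Z_{l,0}-\zeta_lW_{l,0}$ satisfies $G_l(x_l)=0$. The formula for $Y_j'$ in Section~\ref{local} shows that derivatives pass to the limit, so $|G_l'(x_l)|\ge p^{-2}$.

The leaves $Z_l$ and $W_l$ are not equivalent. To see this, extend the indices to $\Z$ by iterating forward, and suppose that $z_j=w_{j+s}$ in $\Omega$ for all $j$. Then $w_{-1}=z_{-1}=w_{s-1}$. For $\cU$-almost all terms of the sequence, these two periodic points have the same reduction, so the period divides $s$. Thus $z_0=w_s=w_0$, against Proposition~\ref{pcf}(a).

Let $\al$ run over the equivalence classes of the leaves $W_l$ and $Z_l$. In each class choose a shift $Y_\al$ of one member, so far back that all its terms are units and that the zeroth term of every member is $f_t^s(Y_{\al,0})$ for some $s\ge0$. This is possible since $\bar x_l\notin k$. If that member belongs to the coordinate $l$, then
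\begin{equation}\label{nonzero}
(f_{x_l}^s)'(Y_{\al,0}(x_l))\ne0.
\end{equation}
This follows from Proposition~\ref{pcf}(a) if $m\ge1$. If $m=0$, it holds because $0$ is not periodic for $f_{x_l}$.

\subsection{Models in characteristic $p$}
We choose $x_l^\flat\in\Omega^\flat$ with $|x_l-(x_l^\flat)^\sharp|<1$. If $l$ is not high, we take the sequence of reductions $\bar c$. By Proposition~\ref{pcf}(d) this is allowed, and the tilted leaves take values in $k^\cU$ at $x_l^\flat$.

Let $l$ be high. Then $\zeta\ne1$ has $p$-power order. Choose $\pi=\beta T^v$, with $\beta\in k^*$ and $v$ a power of $p$, such that $|\pi^\sharp/(\zeta-1)-1|<1$. For a term $c$ of the sequence, with the notation of Section~\ref{local}, put $R=\bar G/\bar W_0\in k((u))$. Choose $u_0\in\F$ with $u_0^\sharp=c-[\bar c]$, so that $|u_0|\to1$.

Put $a=z_1^{d_0}-w_1^{d_0}$. Then $(\zeta-1)w_0=a^Q+O(pa)$, so $|a|^Q\le|\zeta-1|$. Also $\bar G(u_0)^\sharp=a^Q+O(p^2)$. Therefore
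$$\big|\bar G(u_0)^\sharp/(\zeta-1)-w_0\big|\le|\zeta-1|^{1/Q},$$
and $\limsup|R(u_0)/\pi-1|<1$ along the sequence. Next, $\bar G'=0$ and $\bar W_0'=1$, so
\begin{equation}\label{inverse}
R(u_0+h)/R(u_0)=1-h/\bar W_0(u_0)+\sum_{i\ge2}O(u_0^{-i})h^i.
\end{equation}
On the disk $|h|<|u_0|^2$ this map is an analytic isomorphism onto a disk, and it scales distances by a factor tending to $1$. So, far enough along the sequence, $R(u_l)=\pi$ for some $u_l$ with $\limsup|u_l-u_0|<1$. We let $x_l^\flat$ be the sequence $\bar c+u_l$. The values of the tilted leaves at $x_l^\flat$ are the sequences $\bar W_j(u_l)$ and $\bar Z_j(u_l)$.

We center $Y_\al^\flat$ at the point $x_\al^\flat=x_l^\flat$ belonging to the member from which $Y_\al$ was chosen, and put $y_{\al,j}=Y^\flat_{\al,j}(x_\al^\flat)$.

\begin{lemma}\label{trivial}
Suppose that $d_0=1$, or that no coordinate is high. There is a trivially valued field $\cT_0\subset\Omega^\flat$, finitely generated over $k$ and with algebraic closure $\cT$, such that $x_l^\flat\in\cT_0$, $y_{\al,0}\in\cO_\F\cT_0$ and $y_{\al,j}\in\cO_\F\cT$ for all $l,\al,j$.
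\end{lemma}

\begin{proof}
Without high coordinates, take a suitable subfield of $k^\cU$. Let $d_0=1$ and let $l$ be high. Write $u_l=\eta^d-\eta$ with $|\eta|<1$. Direct iteration gives $\bar W_j(u_l)=\bar w_j-\eta$ and $\bar Z_j(u_l)=\bar w_j-\eta+\eta^{d^{m-j}}$. Thus
$$\eta^{d^m}=\pi(\bar w_0-\eta),\qquad \bar Z_j(u_l)=\bar W_j(u_l)+(\pi\bar W_0(u_l))^{1/d^j}.$$
Expand $\eta$ as a Hahn series in $T$, and let $\eta_2$ be its part with exponents greater than $v/(d^m-1)$. Comparing exponents gives $\eta_2^{d^m}=-\pi\eta_2$, so $\eta_2=0$. A polynomial over $k$ of bounded degree in the $\eta$'s of the high coordinates therefore involves only exponents tending to $0$. Hence these $\eta$'s generate a trivially valued field over $k^\cU$. A suitable subfield of its algebraic closure serves as $\cT_0$.
\end{proof}

In general we have the following substitute. Let $K^\flat\subset\Omega^\flat$ be the completed algebraic closure of $\F k^\cU$, and $K\subset\Omega$ its untilt. Its residue field is $k^\cU$. The leaves of the coordinates which are not high are defined over $K$. An isometric embedding acts on a leaf through its center and its coefficients.

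\begin{lemma}\label{flow}
Let $\rho<1$. There are infinitely many isometric automorphisms $\Phi$ of $\Omega^\flat$ which preserve $K^\flat$ and fix each $Y_\al^\flat$, as a sequence of functions on its disk, such that any two of them satisfy $\rho<|\Phi x_l^\flat-\Phi'x_l^\flat|<1$ for all high $l$.
\end{lemma}

\begin{proof}
Let $S=T^{1/b}$, with $b$ large and prime to $p$. Fix a term far along the sequence. The $u_l$ generate a finite separable extension $L$ of $k((S))$. The substitution $S\mapsto S(1+h)$ extends to a homomorphism $L\to L[[h]]$ which is the identity modulo $h$. It sends $u_l$ to the solution of $R(u)=\pi(1+h)^{bv}$ with constant term $u_l$. By \eqref{inverse}, this series converges for $|h|<|u_l|^2$. So for each $\gamma\in k$ we may evaluate at $h=\gamma S$. We obtain an embedding of $L$ extending an automorphism of $k((S))$, and we extend it to an isometric automorphism of $\F$.

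These automorphisms define an automorphism $\Phi_\gamma$ of $\Omega^\flat$. It fixes $k^\cU$ and preserves $k((S))$, so it preserves $K^\flat$. We have $\Phi_0x_l^\flat=x_l^\flat$, and \eqref{inverse} gives $|\Phi_\gamma x_l^\flat-\Phi_{\gamma'}x_l^\flat|=|S|^v$ for $\gamma\ne\gamma'$. Finally, $\bar W_j$ and $\bar Z_j$ have coefficients in $k$, so $|\Phi_\gamma y_{\al,j}-y_{\al,j}|\le|S|$ for all $j$. By Lemma~\ref{leaves}, the leaves are fixed.
\end{proof}

\subsection{Deformations}
Let $K'$ be a perfectoid field between $\C_p$ and $\Omega$ whose tilt contains all $x_l^\flat$ and $y_{\al,j}$. The $G_l$ are defined over $K'$, so the $x_l$ are algebraic over $K'$. A \emph{deformation} is an isometric $\C_p$-embedding $\tau$ of such a field $K'(x)$ into a complete algebraically closed extension of $\Omega$, with
$$\Delta(\tau):=\max_l|\tau x_l-x_l|<1.$$
It satisfies $F(\tau x)=0$, and it takes $Y_\al$ to a leaf $Y_\al+E_\al$ on the same disk. Its tilt, also written $\tau$, takes $Y_\al^\flat$ to $Y_\al^\flat+E_\al^\flat$, where $E_\al^\flat$ agrees with $E_\al$ modulo $p$. If $E_\al^\flat=0$, then $E_\al=0$ by Lemma~\ref{leaves}.

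Put $\eta=\max_\al\|E_{\al,0}\|$ and $H_l=\tau(G_l)-G_l$, so that $\|H_l\|\le\eta$. Suppose that $\Delta(\tau)<p^{-2}$. From $(G_l+H_l)(\tau x_l)=0$ we get $\Delta(\tau)\le p^2\eta$. Moreover, $\tau x_l-x_l$ equals $-H_l(x_l)/G_l'(x_l)$ up to a bounded multiple of $\eta^2$. Expanding $F(\tau x)=0$ therefore gives
\begin{equation}\label{linear}
\Big|\sum_\al\Lambda_\al(E_{\al,0})\Big|\le C\eta^2,\qquad \Lambda_\al(H)=\sum_lC_{\al,l}H(x_l),
\end{equation}
with constants independent of $\tau$. The last sum runs over the coordinates having a leaf in the class $\al$. Each has just one such leaf, so $C_{\al,l}\ne0$ by \eqref{nonzero} and the choice of $F$. As the $x_l$ are distinct, $\Lambda_\al\ne0$.

For $0<s<1$ put $s_0=s$ and $s_{i+1}=\max_{1\le h\le d}|\binom dh|s_i^h$. Eventually $s_{i+1}=|d|s_i$, and we put $\chi(s)=\lim s_i/|d|^i$. This function is continuous and strictly increasing, and it tends to infinity as $s\to1$.

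\begin{prop}\label{relation}
Let $\cS$ be a nonempty set of classes. For $\al\in\cS$ let $\varpi_\al\in\Omega^\flat$ have absolute value $s_\al\in(p^{-1},1)$, with $\log_ps_\al$ irrational. Then there are $r\in[\max s_\al,1)$, integers $e_\al\ge1$, series $M_{\al,j}$ attached to $Y_\al^\flat$ as in \eqref{defV}, and linear combinations $L_\al$ of the first $n$ Taylor coefficients at $x_\al^\flat$, with the following properties.
\begin{enumerate}
\item[(a)] The norms $\|L_\al\|$ are proportional to the numbers $\|\Lambda_\al\|\chi(s_\al)$, and their maximum is $1$.
\item[(b)] Let $j$ be large. Let $\tau$ be any deformation with $\Delta(\tau)<p^{-2}$, with $\|E^\flat_{\al,j}\|\le s_\al$ for $\al\in\cS$, and with $E^\flat_\al=0$ for $\al\notin\cS$. Then $\Delta(\tau)<p^{-3}$ and
\begin{equation}\label{tilted}
\Big|\sum_{\al\in\cS}L_\al\big((E_{\al,j}^\flat/\varpi_\al)^{e_\al}M_{\al,j}\big)\Big|\le r.
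\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Omit $\al$. We have $E_{i-1}=\sum_{h\ge1}\binom dhY_i^{d-h}E_i^h$, so $\|E_{j-i}\|\le s_i$. By irrationality, the maximum defining $s_{i+1}$ is attained at a single $h$, and the other terms are at most $rs_{i+1}$ for a fixed $r<1$. For large $i$ this $h$ is $1$. Keeping only the dominant term at each step, we get
$$\Big\|E_0-C'd^jE_j^e\,\mu(Y_j,Y_{j-1},\dots)\prod_{i=1}^jY_i^{d-1}\Big\|\le r|d|^j\chi(s),\qquad |C'|s^e=\chi(s),$$
where $C'$, $e$ and $\mu$ depend only on $s$. In particular $\eta/|d|^j$ is bounded, so $\Delta(\tau)<p^{-3}$ for large $j$.

Expand at $(x_\al^\flat)^\sharp$. The form $\Lambda_\al$ kills the multiples of $\prod_l(t-x_l)$, where $l$ runs as in \eqref{linear}. So its norm is attained on one of $1,u,\dots,u^{n-1}$. After increasing $r$, we also have $|\Lambda_\al(u^nH)|\le r\|\Lambda_\al\|\|H\|$. Now substitute into \eqref{linear}, truncate modulo $u^n$, and divide by $d^j$ and by a constant of absolute value $\max_\al\|\Lambda_\al\|\chi(s_\al)$. Increasing $r$ again, so that $r\ge p^{-1}/s_\al$ for all $\al$, we may pass to the tilt.
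\end{proof}

\subsection{Proof of Theorem~\ref{strict} when $d_0=1$ or no coordinate is high}
Take $\cT_0$ from Lemma~\ref{trivial}, and a separating transcendence basis of it over $k$. Adding a variable $\epsilon$ to one basis element defines a homomorphism $\cT_0\to\cT_0[[\epsilon]]$. As $x_1^\flat\notin k$, we can choose this element so that $x_1^\flat$ is not fixed. The homomorphism extends to $\cT\to\bigcup_i\cT[[\epsilon^{1/p^i}]]$, reducing to the identity at $\epsilon=0$.

Evaluate at $\epsilon\in\Omega^\flat$ with $|\epsilon|<1$. This does not change residues. Elements of $\cT$ which are independent over $k$ have independent residues, so we obtain an isometric $\F$-embedding $\tau_\epsilon$ of the completion of the field $\F\cT$. Let $K'$ be the untilt of this completion. As $\epsilon\to0$, $\tau_\epsilon$ tends pointwise to the identity on $K'^\flat$, hence also on $K'$. By continuity of roots, we can extend $\tau_\epsilon$ to $K'(x)$ so that $\Delta(\tau_\epsilon)\to0$.

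Lemma~\ref{nearby} applies to $E_\al^\flat$. The value
$$E^\flat_{\al,0}(\tau_\epsilon x_\al^\flat)=\tau_\epsilon y_{\al,0}-Y^\flat_{\al,0}(\tau_\epsilon x_\al^\flat)$$
is given by a series in $\epsilon\,\cO_{\Omega^\flat}[[\epsilon]]$. Let $\cS$ be the set of classes for which this series is nonzero, and let $b_\al\epsilon^{a_\al}$ be its first term. For the other classes $E_\al^\flat=0$.

The set $\cS$ is nonempty. Otherwise $\tau_\epsilon x_1$ would be a zero of $G_1$ for every $\epsilon$. But for $|\epsilon|$ near $1$ we have $|\tau_\epsilon x_1-x_1|=|\tau_\epsilon x_1^\flat-x_1^\flat|$, which is a fixed positive power of $|\epsilon|$. The nonzero series $G_1$ would have uncountably many zeros.

Choose $\epsilon_0$ with $|\epsilon_0|<1$ near $1$ and $\log_p|\epsilon_0|$ irrational, and put $\varpi_\al=\epsilon_0^{a_\al}$. Define $\delta_{\al,j}$ by $\delta_{\al,0}=b_\al$ and the recursion in Proposition~\ref{indep}(a). For large $j$ take $\epsilon=\epsilon_0^{Q^j}$. Since $E^\flat_{\al,0}$ is a constant times a unit, $E^\flat_{\al,0}(x^\flat_\al)=b_\al\epsilon^{a_\al}(1+O(\epsilon/b_\al))$. Taking $Q^j$-th roots in \eqref{Eij} gives
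$$E^\flat_{\al,j}(x_\al^\flat)/\varpi_\al=\delta_{\al,j}\big(1+O(\epsilon_0/b_\al^{1/Q^j})\big).$$
By Lemma~\ref{nearby} and \eqref{tilted}, $\limsup_j|\sum_\al L_\al(\delta_{\al,j}^{e_\al}V_{\al,j})|<1$. The leaves in $\cS$ are not periodic, again by Lemma~\ref{nearby}. This contradicts Proposition~\ref{indep}(a).\qed

\subsection{Proof of Theorem~\ref{strict} when $d_0>1$ and some coordinate is high}
Here we obtain deformations by a connectedness argument, which gives no control of the coefficients $\delta_{\al,j}$. We eliminate them using Lemma~\ref{flow}.

Let $\cX$ be the Berkovich spectrum of $\Omega\hat\otimes_K\Omega$, which is also that of $\Omega^\flat\hat\otimes_{K^\flat}\Omega^\flat$. As $K$ is algebraically closed, the tensor norm is multiplicative \cite[\S3]{Po}. So these algebras have no nontrivial idempotents, and the compact Hausdorff space $\cX$ is connected \cite[\S7.4]{Be}. A point of $\cX$ is a pair of isometric embeddings of $\Omega$ which agree on $K$. We regard the first as an inclusion and call the second $\tau$. The identity gives a point $\sigma_0$.

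Let $\cS$ be the set of classes belonging to high coordinates; the other leaves are fixed by every $\tau$. Put $r_1=\max_l\max(p^{-1},|x_l-(x_l^\flat)^\sharp|)$. For $\al\in\cS$ choose $s_\al\in(r_1,1)$, with irrational logarithms, so that $\|\Lambda_\al\|\chi(s_\al)$ does not depend on $\al$. Apply Proposition~\ref{relation}; then all $\|L_\al\|=1$. For large $j$, let $\cX_j$ be the connected component of $\sigma_0$ in the closed set defined by
\begin{equation}\label{closed}
\Delta(\tau)\le p^{-3},\qquad |\tau y_{\al,j}-y_{\al,j}|\le s_\al\quad(\al\in\cS).
\end{equation}

On $\cX_j$ we have $|\tau x_\al^\flat-x_\al^\flat|\le r_1$. We also have $|\tau y_{\al,i}-y_{\al,i}|\le s_\al^{1/Q^{i-j}}$ for $i\ge j$. Indeed, by induction and the equation $y_{\al,i-1}=y_{\al,i}^d+x_\al^\flat$, this continuous function either obeys the bound or equals $1$, and $\cX_j$ is connected. So Lemma~\ref{nearby} applies. It gives $\|E^\flat_{\al,j}\|\le s_\al$, with equality whenever $|\tau y_{\al,j}-y_{\al,j}|=s_\al$. By Proposition~\ref{relation}, $\Delta<p^{-3}$ on $\cX_j$.

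The set \eqref{closed} is not all of $\cX$, because $\Delta=1$ at the tensor norm. In a compact connected Hausdorff space, each component of a proper closed subset meets the boundary of that subset. So at some $\sigma_j\in\cX_j$ the numbers $\delta_{\al,j}=E_{\al,j}^\flat(x_\al^\flat)/\varpi_\al$ satisfy $\max_\al|\delta_{\al,j}|=1$. They vanish for periodic leaves, so the set $\cS'$ of non-periodic classes in $\cS$ is nonempty.

Let $\Phi$ be as in Lemma~\ref{flow}. Precomposing both tilted embeddings with $\Phi$ is a homeomorphism $\Phi^*$ of $\cX$ fixing $\sigma_0$. Since $\Phi$ fixes the tilted leaves, this operation does not change the functions $E^\flat_{\al,j}$ and $M_{\al,j}$. By Proposition~\ref{relation}, $\Delta$ takes no value in $[p^{-3},p^{-2})$ on the connected set $\Phi^*\cX_j$. Hence $\Delta<p^{-3}$ there, and \eqref{tilted} holds at $\Phi^*\sigma_j$. Read at $\sigma_j$, this is \eqref{tilted} with $\Phi$ applied to the centers and the constants. By Lemma~\ref{nearby}, it says
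\begin{equation}\label{moved}
\Big|\sum_{\al\in\cS'}\delta_{\al,j}^{e_\al}L_\al^\Phi(V_{\al,j})\Big|\le r.
\end{equation}
Here $L_\al^\Phi$ is a combination, of norm $1$, of the first $n$ Taylor coefficients at $\Phi x_\al^\flat$. The numbers $r$ and $\delta_{\al,j}$ do not depend on $\Phi$.

Fix a power $q\ge n$ of $p$, and $\rho<1$ with $\rho^{q|\cS'|^2}>r$. Choose distinct $\Phi_\beta$, for $\beta\in\cS'$, from Lemma~\ref{flow}. Consider the multilinear form
$$\mathcal D\big((H_\al)_\al\big)=\det\big(L_\al^{\Phi_\beta}(H_\al)\big)_{\al,\beta\in\cS'}.$$
By \eqref{moved}, $|\mathcal D((V_{\al,j})_\al)|\le r$ for large $j$. On the other hand, take
$$H_\al=(t-\Phi_\al x_\al^\flat)^{i_\al}\prod_{\beta\ne\al}(t-\Phi_\beta x_\al^\flat)^q,$$
where $i_\al<n$ indexes a unit coefficient of $L_\al^{\Phi_\al}$. The matrix is then diagonal, with entries of absolute value at least $\rho^{q|\cS'|}$. So $\|\mathcal D\|>r$.

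In its $\al$-th argument, $\mathcal D$ kills the multiples of $\prod_\beta(t-\Phi_\beta x_\al^\flat)^n$, which has degree $N=n|\cS'|$. Its norm is therefore attained on monomials of degree less than $N$, and truncating its arguments modulo $u^N$ changes its values by at most $r'\|\mathcal D\|$ for some $r'<1$. Rescaling $\mathcal D$ to norm $1$, we see that $\bigotimes_{\al\in\cS'}V_{\al,j}$ is degenerate modulo $u^N$. This contradicts Proposition~\ref{indep}(b), and completes the proof of Theorem~\ref{strict}.\qed

\begin{thebibliography}{GKNY}
\bibitem[BD]{BD} M.~Baker and L.~DeMarco, \emph{Special curves and postcritically finite polynomials}, Forum Math. Pi \textbf{1} (2013), e3.
\bibitem[BG]{BG} R.~Benedetto and V.~Goksel, \emph{Misiurewicz polynomials and dynamical units, Part I}, arXiv:2201.07868.
\bibitem[BI]{BI} R.~Benedetto and S.-I.~Ih, \emph{Discreteness of postcritically finite maps in $p$-adic moduli space}, arXiv:2005.04656.
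\bibitem[Be]{Be} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.
\bibitem[DM]{DM} L.~DeMarco and N.~M.~Mavraki, \emph{Geometry of PCF parameters in spaces of quadratic polynomials}, arXiv:2310.05274.
\bibitem[Ep]{Ep} A.~Epstein, \emph{Integrality and rigidity for postcritically finite polynomials}, Bull. Lond. Math. Soc. \textbf{44} (2012).
\bibitem[FG]{FG} C.~Favre and T.~Gauthier, \emph{The arithmetic of polynomial dynamical pairs}, Princeton Univ. Press, 2022.
\bibitem[GKN]{GKN} D.~Ghioca, H.~Krieger and K.~Nguyen, \emph{A case of the Dynamical Andr\'e--Oort Conjecture}, Int. Math. Res. Not. (2016).
\bibitem[GKNY]{GKNY} D.~Ghioca, H.~Krieger, K.~Nguyen and H.~Ye, \emph{The Dynamical Andr\'e--Oort Conjecture: unicritical polynomials}, Duke Math. J. \textbf{166} (2017).
\bibitem[Ha]{Ha} P.~Habegger, \emph{The Tate--Voloch conjecture in a power of a modular curve}, arXiv:1210.3299.
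\bibitem[JX1]{JX1} Z.~Ji and J.~Xie, \emph{DAO for curves}, arXiv:2302.02583.
\bibitem[JX2]{JX2} Z.~Ji and J.~Xie, \emph{A proof of DAO}, arXiv:2612.28537.
\bibitem[KL]{KL} K.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque \textbf{371} (2015).
\bibitem[Po]{Po} J.~Poineau, \emph{Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math. France \textbf{141} (2013).
\bibitem[Qiu]{Qiu} C.~Qiu, \emph{The Manin--Mumford conjecture and the Tate--Voloch conjecture for a product of Siegel moduli spaces}, arXiv:1903.02089.
\bibitem[Sca]{Sc} T.~Scanlon, \emph{The conjecture of Tate and Voloch on $p$-adic proximity to torsion}, Int. Math. Res. Not. (1999).
\bibitem[Sch]{Sch} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012).
\bibitem[TV]{TV} J.~Tate and J.~F.~Voloch, \emph{Linear forms in $p$-adic roots of unity}, Int. Math. Res. Not. (1996).
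\bibitem[Xie]{Xie} J.~Xie, \emph{Algebraic dynamics of the lifts of Frobenius}, arXiv:1602.04253.
\end{thebibliography}

\end{document}
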